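\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\aS}{\alpha^{\mathsf S}_L}
\newcommand{\aR}{\alpha^{\mathsf R}_L}
\allowdisplaybreaks

\title{\sf\textbf{Finite Planes and the Limits of Online Contention Resolution for $L$-bounded Products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Contention Resolution Schemes (OCRS) for products made of at most $L$ items, the rounding problem behind Network Revenue Management and Online Combinatorial Auctions. Ma, MacRury and Zhang showed that the benchmark $1/(1+L)$ is optimal for random-element OCRS when $L$ is a prime power. They also showed that standard OCRS can exceed it, by a margin of $\exp(-\Theta(L\log L))$.

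We first determine the optimal guarantee $\aS$ of standard OCRS up to an error of order $L^{-4}$, whenever $L-1$ is a prime power:
\[
1/\aS=L+1/L+\Theta(1/L^2).
\]
The positive half of this result holds for all $L$, as does the explicit bound $1/\aS<L+4/(L+1)$. The negative half shows that the natural candidate $1/(L+1/L)$ is not attainable.

Next, we prove that $1/(1+L)$ is optimal for random-element OCRS \emph{if and only if} an affine plane of order $L$ exists. In particular $1/7$ can be beaten when $L=6$, which answers a question of Ma, MacRury and Zhang.
\end{abstract}

\section{Introduction}\label{sec:intro}

An airline sells itineraries made of flight legs, and an auctioneer sells bundles of goods. In both cases requests arrive over time, each request needs at most $L$ items, and a sale cannot be undone. These are the Network Revenue Management (NRM) and Online Combinatorial Auctions (OCA) problems. A common way to attack them is to solve a fluid linear program and round its solution online with an Online Contention Resolution Scheme (OCRS). A scheme that retains an $\alpha$-fraction of every coordinate of the solution is called $\alpha$-selectable, and it earns an $\alpha$-fraction of the fluid value.

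\citet{MMZ} distinguish two versions of this rounding problem. In \emph{standard} OCRS the elements are active independently. In \emph{random-element} OCRS they arrive in batches, and each batch has at most one active element. A union bound gives $\alpha=1/(1+L)$ in both versions. They prove that this is optimal for random elements when $L$ is a prime power, and that it is not optimal in the standard version.

Two questions remain. For standard OCRS, their gain over $1/(1+L)$ is $\exp(-\Theta(L\log L))$, so the reciprocal of the optimal guarantee could be essentially anywhere between $L$ and $L+1$. For random elements, their hard input needs an affine plane of order $L$, and they ask whether $1/7$ can be beaten for $L=6$, where there is no such plane. We address both questions.

\subsection{Overview of Our Results and Contribution}

Write $\aS$ and $\aR$ for the optimal guarantees of standard and random-element OCRS. Table~\ref{tab:results} lists our results, in terms of reciprocals.

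\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}\hline
 & Previously & This paper\\ \hline
$1/\aS$, all $L\ge3$ & $\le L+1-\exp(-\Theta(L\log L))$ & $<L+4/(L+1)$ \quad[\S\ref{ssec:explicit}]\\
 & & $\le L+1/L+O(1/L^2)$ \quad[\S\ref{ssec:sharp}]\\ \hline
$1/\aS$, $L-1$ a prime power & & $=L+1/L+\Theta(1/L^2)$ \quad[\S\ref{ssec:upper}]\\ \hline
$1/\aR$, no plane of order $L$ & $\le L+1$ & $\le L+1-(6L)^{-7}$ \quad[\S\ref{sec:random}]\\ \hline
\end{tabular}
\caption{Summary of results. The earlier bounds are from \citet{MMZ}.}
\label{tab:results}
\end{table}

The bounds for standard OCRS are already informative for small $L$:
\begin{center}
\begin{tabular}{l|cccc}\hline
$L$ & 3 & 4 & 5 & 10\\ \hline
Benchmark $1/(1+L)$ & 0.2500 & 0.2000 & 0.1667 & 0.0909\\
$\aS$ is at least (Theorem~\ref{thm:explicit}) & 0.2717 & 0.2176 & 0.1809 & 0.0968\\
$\aS$ is at most (Theorem~\ref{thm:upper}) & 0.2982 & 0.2344 & 0.1919 & 0.0990\\ \hline
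\end{tabular}
\end{center}

\subsection{Discussion of Results}

\paragraph{Standard OCRS.}
The elements that conflict with a given element have total mass at most $L$. The union bound is tight only if no two of them are ever accepted together. However, \citet{Fur81} showed that pairwise intersecting $L$-sets carry mass at most $L-1+1/L$, with equality for a projective plane of order $L-1$. Splitting the lines of that plane into many small parallel copies gives a single-choice problem with optimal guarantee $1/(L+1/L)$. This makes $1/(L+1/L)$ the natural candidate for $\aS$. We show that it is correct up to $O(L^{-4})$, and that it is not exactly correct.

For the positive result we use the maximum-entropy scheme of \citet{ANN}, who proved that it is $1/(1+L)$-selectable. Our contribution is a sharp analysis. We condition on the accepted set outside the neighborhood of one element, as in the local occupancy method \citep{DKPS}, and apply a weighted form of F\"uredi's bound that tolerates disjoint pairs. Our guarantees are information-theoretic. The scheme samples from a hard-core distribution on hypergraph matchings, and we do not claim that this can be done in polynomial time.

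\paragraph{Random-element OCRS.}
We show that the affine plane in the construction of \citet{MMZ} cannot be avoided. We run the exact-selection scheme of \citet{EFGT}, modified by one global coin, with a target slightly above $1/(1+L)$. If it fails, we extract an affine plane of order $L$ from the input. The idea of lower bounding the joint acceptance probability of two disjoint elements is due to \citet{MMZ}. The global coin makes that bound polynomial in $1/L$.

\subsection{Paper Outline}
Section~\ref{sec:model} defines the models. Section~\ref{sec:standard} treats standard OCRS, Section~\ref{sec:random} treats random-element OCRS, and Section~\ref{sec:conclusion} lists what remains open. Three lemmas are proved in the appendices.

\subsection{Further Related Work}

\paragraph{The $1/(1+L)$ benchmark.}
OCRS were introduced by \citet{FSZ}. The ratio $1/(1+L)$ was obtained for NRM by \citet{MRST} and for OCA by \citet{CCFPW}. \citet{MNV} recently extended it to $L$-matchoids, including random elements. To our knowledge, the bound of \citet{MMZ} was the best known for standard OCRS with $L\ge3$.

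\paragraph{Graphs.}
Much more is known for $L=2$. On general graphs, \citet{EFGT} and \citet{MMG} obtained $0.337$ and $0.344$, and a recent preprint \citep{BME} exceeds $(\sqrt3-1)/2\approx0.366$ by mixing two maximum-entropy distributions. \citet{ANN} obtain $(3-\sqrt5)/2$ on bipartite graphs, and \citet{MMN} prove an upper bound of $0.390$. We claim no improvement for $L=2$. The stars in our hard input are in the spirit of the tree inputs of \citet{MMN}.

\section{OCRS Models and Reductions}\label{sec:model}

Fix $L\ge2$. An input has a finite set $M$ of items and a finite set $N$ of elements. Element $j$ needs a set $A_j\subseteq M$ of at most $L$ items, and different elements may need the same set. It has a mass $x_j\in(0,1]$, and
\begin{equation}\label{eq:feas}
\sum_{j:\,i\in A_j}x_j\le1\qquad\forall i\in M.
\end{equation}
After adding private items, we may assume that $|A_j|=L$ for all $j$. We write $f\perp g$ if $A_f\cap A_g=\emptyset$, and $x(T)=\sum_{j\in T}x_j$. A \emph{matching} is a set of pairwise disjoint elements.

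\begin{definition}[Random-element and standard OCRS]
The set $N$ is partitioned into batches $N_1,N_2,\dots$ with $x(N_t)\le1$, which arrive in an order fixed in advance. Independently across batches, at most one element of each batch is active, and $j$ is active with probability $x_j$. When a batch arrives, the scheme sees its active element, if any, and irrevocably accepts or rejects it. The accepted elements must form a matching. The scheme is \emph{$\alpha$-selectable} if it accepts each $j$ with probability at least $\alpha x_j$. The input is \emph{standard} if all batches are singletons.
\end{definition}

We let $\aR$ (resp.\ $\aS$) be the supremum of the $\alpha$ for which every input (resp.\ every standard input) has an $\alpha$-selectable scheme.

By the reductions in \citet[Section~2]{MMZ}, our guarantees for standard OCRS carry over to OCA with single-minded agents and, up to an arbitrarily small loss, to NRM with Poisson arrivals. Our guarantee for random-element OCRS carries over to general OCA and to discrete-time NRM. In each case the benchmark is the fluid LP.

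\section{$1/(L+1/L+O(1/L^2))$ for Standard OCRS}\label{sec:standard}

\subsection{A Hard-core OCRS and its Critical Element}\label{ssec:scheme}

Given weights $w\in(0,\infty)^N$, let $\mu_w$ be the distribution of a random matching $S$ with $\mu_w(S)\propto\prod_{j\in S}w_j$. An item is \emph{used} if it belongs to an element of $S$. An element is \emph{free} if none of its items is used.

\begin{lemma}[\citealp{ANN}]\label{lem:implement}
If $w\le x$, then there is a standard OCRS whose accepted set has distribution $\mu_w$.
\end{lemma}
\begin{proof}
Draw $S\sim\mu_w$ at the start. When $j$ arrives, remove it from $S$ if it is present. If $j$ is now free and is active, then with probability $w_j/((1+w_j)x_j)\le1$ accept it and add it to $S$. This resamples the membership of $j$ from its conditional distribution, so $S$ keeps the distribution $\mu_w$. Accepted elements are never removed, and at the end $S$ is the accepted set.
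\end{proof}

We raise the target $\alpha$ until the constraint $w\le x$ first binds.

\begin{lemma}[proved in Appendix~\ref{app:critical}]\label{lem:critical}
Every input with $N\ne\emptyset$ admits $\alpha>0$, weights $0<w\le x$ and an element $e$ such that, under $\mu_w$, we have $\bP(j\in S)=\alpha x_j$ for all $j$ and $\bP(e\text{ is free})=\alpha$.
\end{lemma}

By Lemma~\ref{lem:implement} the input has an $\alpha$-selectable scheme. It therefore suffices to bound $Z:=1/\alpha$ from above.

\paragraph{Notation.}
Label the items so that $A_e=[L]$. Let $\nu=\mu_w/\alpha$, a measure of total mass $Z$. We write $\nu[X]$ for the integral of $X$, and $\nu[X;\cE]$ for its integral over an event $\cE$. Then
\begin{equation}\label{eq:basic}
\nu(e\text{ free})=1,\qquad \nu(f\in S)=x_f,\qquad \nu(v\text{ used})\le1
\end{equation}
for all elements $f$ and items $v$. Moreover,
\begin{equation}\label{eq:switch}
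\nu(S=T\cup\{f\})=w_f\,\nu(S=T)\quad\text{whenever $f$ is free in the matching $T$.}
\end{equation}
In particular $w_f\,\nu(f\text{ free})=x_f$.

Let $\partial$ be the set of elements that meet $[L]$, including $e$. Let $K=|S\cap\partial|$, and let $U$ be the number of used items in $[L]$. Thus $K\le U$ and $\nu[U]\le L$. For $f\in\partial$ define
\[
W_f=w_f\one\{f\text{ free}\},\qquad y_f=\nu(S\cap\partial=\{f\}).
\]
Let $\bE_0$ denote expectation conditional on $e$ being free. By \eqref{eq:basic} and \eqref{eq:switch}, every matching $T\subseteq\partial$ satisfies
\begin{equation}\label{eq:local}
\nu(S\cap\partial=T)=\bE_0\Big[\prod_{f\in T}W_f\Big].
\end{equation}
Hence $y_f=\bE_0[W_f]\le w_f\le x_f$. Expanding $\bE_0[(x_f-W_f)(x_g-W_g)]\ge0$ gives, for $f\perp g$ in $\partial$,
\begin{equation}\label{eq:pair}
\nu(S\cap\partial=\{f,g\})\ \ge\ y_fy_g-(x_f-y_f)(x_g-y_g)\ =\ y_fx_g-x_f(x_g-y_g).
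\end{equation}

\subsection{An Explicit Guarantee for Every $L$}\label{ssec:explicit}

\begin{theorem}\label{thm:explicit}
Let $\eta_L$ be the positive root of $2(L-1)\eta^2+L(L+1)\eta=4L-2$. Then $1/\aS\le L+\eta_L<L+4/(L+1)$.
\end{theorem}

\begin{proof}
Put $\eta=Z-L$, and assume that $\eta>0$. For $i\in[L]$, let $\partial_i$ be the set of elements $f$ with $A_f\cap[L]=\{i\}$. Define
\[
a_i=\sum_{f\in\partial_i}y_f=\nu(i\text{ is the only used item of }[L]),\qquad \ell_i=1-a_i,\qquad \ell=\sum_i\ell_i .
\]
We have $Z=1+(L-\ell)+\nu(U\ge2)$ and $(L-\ell)+2\nu(U\ge2)\le\nu[U]\le L$. Therefore
\begin{equation}\label{eq:ell}
\ell\le2(1-\eta).
\end{equation}

For an item $v\notin[L]$, let $u_i(v)$ be the sum of $y_f$ over the $f\in\partial_i$ that contain $v$. We first show that the vectors $u_i$ are long. Fix $i\ne k$, and let $p_{ik}$ be the $\nu$-measure of the event that the used items of $[L]$ are exactly $i$ and $k$. Two elements $f\in\partial_i$ and $g\in\partial_k$ are either disjoint or share an item outside $[L]$. Also $\sum_{f\in\partial_i}(x_f-y_f)\le\ell_i$. So \eqref{eq:pair} gives
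\[
a_ia_k\le\langle u_i,u_k\rangle+p_{ik}+\ell_i\ell_k,
\qquad\text{that is,}\qquad
\langle u_i,u_k\rangle\ge1-\ell_i-\ell_k-p_{ik}.
\]
Since $\nu(i\text{ used})\le1$, we have $\sum_{k\ne i}p_{ik}\le\ell_i$. Summing over ordered pairs and using $2\langle u_i,u_k\rangle\le\|u_i\|^2+\|u_k\|^2$,
\begin{equation}\label{eq:long}
(L-1)\sum_i\|u_i\|^2\ \ge\ L(L-1)-(2L-1)\ell .
\end{equation}

Next we apply a union bound to the neighbors of $e$. For $f\in\partial_i$,
\[
Z\le\nu(f\text{ free})+\nu(i\text{ used})+\sum_{v\in A_f\setminus\{i\}}\nu(v\text{ used},\ i\text{ not used})
\le\nu(f\text{ free})+L-\sum_{v\in A_f\setminus\{i\}}u_i(v).
\]
Multiply by $y_f$, note that $y_f\,\nu(f\text{ free})\le x_f$, and sum over $i$ and $f\in\partial_i$. With \eqref{eq:long}, this yields
\[
(L-\ell)\eta\ \le\ L-\sum_i\|u_i\|^2\ \le\ \frac{2L-1}{L-1}\,\ell .
\]
Substituting \eqref{eq:ell} and rearranging gives $2(L-1)\eta^2+L(L+1)\eta\le4L-2$.
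\end{proof}

\subsection{The Sharp Guarantee for Large $L$}\label{ssec:sharp}

We now replace the constant $4$ in Theorem~\ref{thm:explicit} by the optimal constant $1$.

\begin{theorem}\label{thm:sharp}
We have $1/\aS\le L+1/L+O(1/L^2)$, where the implied constant is absolute.
\end{theorem}

The proof uses the following deterministic inequality. For a pairwise intersecting family it recovers F\"uredi's bound $m\le L-1+1/L$ up to $O(L^{-2})$.

\begin{lemma}[proved in Appendix~\ref{app:furedi}]\label{lem:furedi}
Let $\cC\subseteq\partial$ be nonempty, and choose an anchor $i(f)\in A_f\cap[L]$ for each $f\in\cC$. Let $m=x(\cC)$ and $d(v)=x(\{f\in\cC:v\in A_f\})$. Define
\[
D=\sum_{\substack{(f,g)\in\cC^2\\ f\perp g}}x_fx_g,\qquad
h=\sum_{f\in\cC}x_f\big(|A_f\cap[L]|-1\big),\qquad
\sigma=\sum_{f\in\cC}x_f\sum_{v\in A_f\setminus\{i(f)\}}\big(1-d(v)\big).
\]
Then
\[
m(m-L+1)+\sigma\ \le\ h+D+(1+4h+2D)\,L/m^2 .
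\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $L$ is large and that $Z\ge L$. Since $\nu(U\ge1)=Z-1$,
\begin{equation}\label{eq:budget}
\nu[(U-1)^+]\le1,\qquad\text{and hence}\qquad\sum_{f\in\partial}(x_f-y_f)=\nu[K;K\ge2]\le2 .
\end{equation}
We proceed in four steps.

\medskip\noindent\textbf{(i) Isolate a core.}
For $f\in\partial$ let $\delta_f=x(\{g\in\partial:g\perp f\})$. Sum \eqref{eq:pair} over these $g$ and use \eqref{eq:budget}. This gives $x_f\ge y_f\delta_f-2x_f$, so $y_f\delta_f\le3x_f$. Define the \emph{core}
\[
\cC=\{f\in\partial:\delta_f\le L/100\},
\]
which contains $e$. Choose anchors arbitrarily, and let $m,d,D,h,\sigma$ be as in Lemma~\ref{lem:furedi}. Put
\[
K'=|S\cap\cC|,\qquad \cE=\{K\ge1,\ K'=0\},\qquad R=\nu(\cE),\qquad\Gamma=\nu[(K'-1)^+].
\]
Every $f\in\partial\setminus\cC$ has $y_f\le300x_f/L\le x_f/2$. By \eqref{eq:budget}, it follows that $x(\partial\setminus\cC)\le4$. Then \eqref{eq:local} gives
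\[
R\le\bE_0\Big[\prod_{f\in\partial\setminus\cC}(1+W_f)-1\Big]\le\exp(4)\sum_{f\in\partial\setminus\cC}y_f=O(1/L).
\]
Since $\nu[K']=m$, we also have
\begin{equation}\label{eq:Z}
Z-1=R+\nu(K'\ge1)=m+R-\Gamma .
\end{equation}
In particular $m\ge L-2$.

\medskip\noindent\textbf{(ii) Bound the disjoint pairs in the core.}
Let $\cC_0=\{f\in\cC:y_f<2x_f/3\}$. For $f\in\cC$, equation \eqref{eq:switch} gives
\[
x_f-y_f=\nu(f\in S,\,K'\ge2)+w_f\,\nu(\cE,\,f\text{ free})\le\nu(f\in S,\,K'\ge2)+x_fR .
\]
Summing over $\cC_0$ shows that $(1/3-R)\,x(\cC_0)\le\nu[K';K'\ge2]\le2\Gamma$. Hence $x(\cC_0)\le7\Gamma$.

By the definition of $\cC$, the pairs with a member in $\cC_0$ contribute at most $2x(\cC_0)L/100$ to $D$. For the other pairs, \eqref{eq:pair} gives $x_fx_g\le3\nu(S\cap\partial=\{f,g\})$, so they contribute at most $6\nu(K'=2)\le6\Gamma$. Thus
\begin{equation}\label{eq:D}
D\le14L\Gamma/100+6\Gamma\le L\Gamma/5\le m\Gamma/2 .
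\end{equation}

\medskip\noindent\textbf{(iii) Bound the contribution from outside the core.}
On $\cE$, an item $v$ can only be used by an element outside $\cC$, so $\nu(\cE,\,v\text{ used})\le1-d(v)$. Hence for each $f\in\cC$,
\[
R\le\nu(\cE,\,f\text{ free})+\nu(\cE,\,i(f)\text{ used})+\sum_{v\in A_f\setminus\{i(f)\}}\big(1-d(v)\big).
\]
Multiply by $x_f$ and sum over $\cC$. The last term sums to $\sigma$. Each item anchors mass at most $1$, so the middle term sums to at most $\nu[U;\cE]=R+\nu[U-1;\cE]$. For the first term, write $x_f\le w_f+(x_f-y_f)$. By \eqref{eq:switch} and \eqref{eq:budget}, it sums to at most $\nu(K'=1,K\ge2)+2R$. Therefore
\[
mR\le3R+\sigma+\nu[U-1;\cE]+\nu(K'=1,\,K\ge2).
\]
Now every matching $S$ satisfies
\[
\sum_{f\in S\cap\cC}\big(|A_f\cap[L]|-1\big)+\one\{K'=1,\,K\ge2\}+(U-1)\one_{\cE}\ \le\ (U-1)^+ .
\]
Indeed, if $K'\ge1$ then the three terms are at most $U-K$, $K-1$ and $0$. If $K'=0$ then the first two vanish. The first term integrates to $h$. So \eqref{eq:budget} gives $h\le1$ and
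\begin{equation}\label{eq:R}
mR+h\le1+3R+\sigma .
\end{equation}

\medskip\noindent\textbf{(iv) Combine the bounds.}
Add \eqref{eq:R} to the inequality of Lemma~\ref{lem:furedi}. The terms $h$ and $\sigma$ cancel, leaving
\[
m(m+R-L+1)\le1+3R+D+(5+2D)L/m^2\le1+O(1/L)+2D .
\]
By \eqref{eq:Z}, the left side equals $m(Z-L)+m\Gamma$. By \eqref{eq:D}, $2D\le m\Gamma$. We conclude that
\[
Z-L\le\frac{1+O(1/L)}{L-2}=\frac1L+O(1/L^2).\qedhere
\]
\end{proof}

\subsection{A Matching Upper Bound for Standard OCRS}\label{ssec:upper}

The hard input consists of many truncated projective planes, joined by stars. Accepting an element of a star is only possible when many planes are unused. So the center of a star tends to be taken in exactly those outcomes in which its last elements could otherwise be accepted.

\begin{theorem}\label{thm:upper}
Suppose that $L\ge3$ and that a projective plane of order $L-1$ exists. Then
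\[
1/\aS\ \ge\ L-\ln(1-\aS).
\]
\end{theorem}

\begin{proof}
Put $q=L-1$. Delete from the plane a point $p$ and all lines through it. This leaves $q^2$ pairwise intersecting lines of size $L$, and each remaining point lies on $q$ of them. The $q$ remaining points of a fixed line through $p$ form a set that meets all $q^2$ lines. We call this set the \emph{side}.

Fix integers $r,k\ge2$ and let $n=r^k$. Take a disjoint copy of this configuration for each $z\in[r]^k$, and give each line mass $(1-k/n)/q$. Add items $v_1,\dots,v_k$. For each $z$ and each $c\in[k]$, add an element $(z,c)$ of mass $1/n$, consisting of $v_c$ and the side of copy $z$. Constraint \eqref{eq:feas} holds. The lines arrive first. Then come the \emph{early} elements $(z,c)$, those with $z_c\ne1$, and finally the \emph{late} ones, those with $z_c=1$.

Consider an $\alpha$-selectable scheme. Let $\phi(z)$ indicate that it accepts no line of copy $z$. Let $Q$ be the average of $\phi$ over all $z$, and let $Q_c$ be its average over the $z$ with $z_c=1$. Let $O_c$ indicate that an early element containing $v_c$ is accepted. Each copy has at most one accepted line and each $v_c$ is used at most once, so
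\[
\bE[Q]\le1-\alpha(L-1)(1-k/n),\qquad\bE[O_c]\ge\alpha(1-1/r).
\]
A late element $(z,c)$ can be accepted only if $\phi(z)(1-O_c)=1$, and it is active independently of this event. Averaging over $z$ gives $\alpha\le\bE[Q_c(1-O_c)]$.

Under the uniform measure on $[r]^k$, the functions $g_c(z)=\one\{z_c=1\}-1/r$ are orthogonal and have squared norm at most $1/r$. Also $Q_c-Q=r\langle\phi,g_c\rangle$. Bessel's inequality gives $\sum_c(Q_c-Q)^2\le r$ in every outcome. Let $O$ be the conditional expectation of $\frac1k\sum_cO_c$ given the history up to the last line. Averaging over $c$, we obtain
\[
\alpha\le\bE[Q]-\bE[QO]+\sqrt{r/k}.
\]
For $O_c=1$, one of the $nQ$ elements $(z,c)$ with $\phi(z)=1$ must be active. Hence $O\le1-(1-1/n)^{nQ}$. Equivalently, $Q\ge-\gamma_n\ln(1-O)$, where $\gamma_n=-1/(n\ln(1-1/n))$ tends to $1$. The function $\psi(t)=-t\ln(1-t)$ is convex and increasing on $[0,1)$, so
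\[
\bE[QO]\ge\gamma_n\,\bE[\psi(O)]\ge\gamma_n\,\psi\big(\alpha(1-1/r)\big).
\]
Let $k\to\infty$ and then $r\to\infty$. Every $\alpha<\aS$ thus satisfies $\alpha\le1-\alpha(L-1)+\alpha\ln(1-\alpha)$. Divide by $\alpha$ and let $\alpha\uparrow\aS$.
\end{proof}

\begin{corollary}
Suppose that $L\ge3$ and that a projective plane of order $L-1$ exists, as it does when $L-1$ is a prime power. Then $\aS<1/(L+1/L)$, and
\[
L+\frac1L+\frac1{2L^2}-O(L^{-3})\ \le\ \frac1{\aS}\ \le\ L+\frac1L+O(L^{-2}).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper} shows that $\alpha=\aS$ satisfies $1/\alpha\ge L+\alpha+\alpha^2/2$. This inequality fails at $\alpha=1/(L+1/L)$, because $L^3>2(L^2+1)$, and so it fails for all larger $\alpha$. Substituting $\alpha\ge1/L-O(L^{-3})$ from Theorem~\ref{thm:explicit} into its right side gives the lower bound. The upper bound is Theorem~\ref{thm:sharp}.
\end{proof}

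\section{When $1/(1+L)$ is Tight for Random-element OCRS}\label{sec:random}

An \emph{affine plane of order $L$} is a set of $L^2$ points with a family of $L$-subsets, called lines, such that any two points lie on exactly one line. Its lines split into $L+1$ parallel classes. Each class partitions the points, and lines from different classes intersect.

\begin{theorem}\label{thm:random}
Let $L\ge2$. If an affine plane of order $L$ exists, then $\aR=1/(1+L)$. Otherwise,
\[
\aR\ \ge\ \frac1{1+L-(6L)^{-7}}\ >\ \frac1{1+L}.
\]
\end{theorem}

There is no affine plane of order $L$ if $L\equiv1,2\pmod4$ and $L$ is not a sum of two squares \citep{BR}, or if $L=10$ \citep{LTS}. So the benchmark is beaten for infinitely many $L$, including $6,10,14,21$ and $22$.

The first assertion of the theorem is due to \citet{MMZ}, and we recall the argument. Exact selection with a union bound attains $1/(1+L)$. Conversely, take the parallel classes as batches. Give each line mass $(1-\delta)/L$ in the first $L$ classes, and a small mass $\delta$ in the last. At most one line can be accepted, so $\alpha\le1-\alpha L(1-\delta)$. Now let $\delta\to0$.

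The second assertion rests on the following stability lemma.

\begin{lemma}[proved in Appendix~\ref{app:plane}]\label{lem:plane}
Let $\cF$ be a finite family of $(L+1)$-sets, repetitions allowed, with positive weights $x_f$ whose sum at each vertex is at most $1$. Let $G$ and $B$ be disjoint sets of vertices with $|G|=L$, such that every member of $\cF$ has exactly one vertex in $G$ and exactly one in $B$. Let $m=x(\cF)$, and let $D$ be the sum of $x_fx_g$ over ordered pairs of disjoint members. If
\[
D+L(L-m)\le\frac1{72L^3},
\]
then an affine plane of order $L$ exists.
\end{lemma}

Set
\[
\eps=(6L)^{-7},\qquad\alpha=\frac1{1+L-\eps},\qquad\beta=\frac1{8L},\qquad\theta=\frac{\alpha}{16L}.
\]
We define the scheme recursively over the batches. Let $F_j$ be the event that no item of $j$ is used when the batch of $j$ arrives.

\begin{definition}
At the start, toss a coin, and let $H$ be the event that it shows heads, where $\bP(H)=\theta$. The scheme \emph{fails} at $j$ if $\bP(F_j)<\alpha$. Otherwise, if $j$ is active and $F_j$ occurs, it accepts $j$ independently with a probability $b_j$ defined as follows.
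\begin{enumerate}
\item If $\bP(F_j)<\alpha+\theta$, call $j$ \emph{tight} and set $b_j=\alpha/\bP(F_j)$.
\item Otherwise, set $b_j=\beta$ on $H$, and $b_j=\big(\alpha-\beta\,\bP(F_j\cap H)\big)/\bP(F_j\cap H^c)$ on $H^c$.
\end{enumerate}
\end{definition}

In the second case $\bP(F_j\cap H^c)\ge\alpha$, so $b_j\in[0,1]$. Until the scheme fails, each $j$ is accepted with probability exactly $\alpha x_j$. Also $b_j\ge\beta$ on $H$, because $\alpha\ge\beta$.

\begin{lemma}\label{lem:joint}
Suppose that the scheme does not fail before batch $t$. If $f\perp g$ lie in different batches before $t$, then both are accepted with probability at least $\alpha x_fx_g/(2048L^3)$.
\end{lemma}
\begin{proof}
We consider only batches before $t$. Fix an item $i$. Let $j$ be a tight element containing $i$, and let $\lambda$ be the mass of the elements that contain $i$ and lie in batches before that of $j$. A union bound gives
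\[
\alpha+\theta>\bP(F_j)\ge1-\alpha(L-1)-\alpha\lambda ,
\]
so $1-\lambda<\eps+\theta/\alpha\le1/(8L)$. Taking the earliest such $j$ shows that the tight elements containing $i$ have mass at most $1/(8L)$. Hence, on $H$,
\[
\sum_{j:\,i\in A_j}b_jx_j\le\beta+\frac1{8L}=\frac1{4L}.
\]
Condition on $H$, and draw an independent bit with mean $b_j$ for every $j$ in advance. Say that $j$ \emph{survives} if it is active and its bit is $1$. Both $f$ and $g$ are accepted if they survive and no element of the other batches that meets $A_f\cup A_g$ survives. The batches are independent, so this has conditional probability at least $\beta^2x_fx_g(1-2L/(4L))$. Finally, $\theta\beta^2/2=\alpha/(2048L^3)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:random}]
Suppose that the scheme first fails in batch $t$, at an element $e$. We show that an affine plane of order $L$ exists.

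At the start of batch $t$, let $U$ be the number of used items of $e$, and let $K\le U$ be the number of accepted elements that meet $e$. Then $\bE[U]\le\alpha L$ and $\bP(U\ge1)>1-\alpha=\alpha(L-\eps)$. It follows that
\[
\bE[(U-1)^+]<\alpha\eps,\qquad\bP(U=1)>\alpha(L-2\eps).
\]
Take the elements from batches before $t$ that share exactly one item with $e$. Add to each of them a new vertex representing its batch, and call the resulting family $\cF$. Let $G=A_e$, and let $B$ be the set of batch vertices. The weight at every vertex is at most $1$, by \eqref{eq:feas} and $x(N_s)\le1$.

Since $\bP(U=1)\le\alpha\,x(\cF)$, we have $m>L-2\eps$. Disjoint members of $\cF$ come from disjoint elements in different batches, so Lemma~\ref{lem:joint} gives
\[
\frac{\alpha D}{2048L^3}\le\bE[K(K-1)]\le L\,\bE[(U-1)^+]<L\alpha\eps .
\]
Therefore $D+L(L-m)\le2049L^4\eps\le1/(72L^3)$, and Lemma~\ref{lem:plane} applies.
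\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

Finite planes govern both versions of the problem. For standard OCRS, projective planes of order $L-1$ determine the optimal guarantee up to $O(L^{-4})$ whenever they exist. For random-element OCRS, affine planes of order $L$ are the only obstruction to beating $1/(1+L)$.

We have not found the exact value of $\aS$. Our bounds on the coefficient of $L^{-2}$ in $1/\aS$ are $1/2$ and a large constant, and we have no matching upper bound when there is no plane of order $L-1$. We also do not know the value of $\aR$ when there is no affine plane of order $L$, and we have not optimized the margin $(6L)^{-7}$. Finally, can $1/(L+o(1))$ be attained by a polynomial-time scheme?

\appendix

\section{Additions to Section~\ref{sec:standard}}

\subsection{Proof of Lemma~\ref{lem:critical}}\label{app:critical}

For $\alpha>0$, minimize
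\[
\ln\sum_{S\text{ a matching}}\exp\Big(\sum_{j\in S}\xi_j\Big)-\alpha\sum_jx_j\xi_j
\qquad\text{subject to }\xi_j\le\ln x_j\ \ \forall j .
\]
The objective is strictly convex, because the empty set and all singletons are matchings. On the feasible region it is at least $\alpha\sum_jx_j|\xi_j|$. So the minimizer exists, is unique, and depends continuously on $\alpha$. Let $w_j=\exp(\xi_j)$ at the minimizer. The optimality conditions say that, under $\mu_w$,
\[
\bP(j\in S)=w_j\,\bP(j\text{ free})\le\alpha x_j,\qquad\text{with equality if }w_j<x_j .
\]
If $\alpha<1/(1+L)$, a union bound gives $\bP(j\text{ free})\ge1-\alpha L>\alpha$, so $w_j<x_j$ for all $j$. If $\alpha=1$, equality is impossible when $w_j<x_j$, so $w=x$.

Hence there is a least $\alpha$ at which $w_e=x_e$ for some $e$. For all smaller values we have $\bP(j\in S)=\alpha x_j$ for every $j$, and by continuity this persists at the least value. Taking $j=e$ gives $\bP(e\text{ free})=\alpha$. \qed

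\subsection{Proof of Lemma~\ref{lem:furedi}}\label{app:furedi}

For $i\in[L]$, let $c_i\le1$ be the mass of the elements anchored at $i$, so that $\sum_ic_i=m$. For every item $v$, let $u_i(v)$ be the mass of the elements $f$ anchored at $i$ with $v\in A_f\setminus\{i\}$. Then $d(v)=\sum_iu_i(v)$ for $v\notin[L]$, and $d(k)=c_k+\sum_iu_i(k)$ for $k\in[L]$. Put
\[
h'=\sum_{i,k\in[L]}c_k\,u_i(k)\le h,\qquad t_i=\|u_i\|^2-c_i^2\ge-1 .
\]

Let $f$ and $g$ be anchored at distinct items $i$ and $k$. Either they share an item other than $i$ and $k$, or $k\in A_f$, or $i\in A_g$, or $f\perp g$. Writing $D_{ik}$ for the sum of $x_fx_g$ over the pairs of the last kind, we get
\begin{equation}\label{eq:gram}
\langle u_i,u_k\rangle\ge c_ic_k-\epsilon_{ik},\qquad\text{where }\ \epsilon_{ik}=c_ku_i(k)+c_iu_k(i)+D_{ik}.
\end{equation}
Let $E=\sum_{i\ne k}\epsilon_{ik}=D+2h'$, the sum being over ordered pairs. Double counting and \eqref{eq:gram} give
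\[
(L-1)m-\sigma=\sum_vd(v)\sum_iu_i(v)=\Big\|\sum_iu_i\Big\|^2+h'\ \ge\ m^2+\sum_it_i-E+h' .
\]
Thus $m(m-L+1)+\sigma\le h'+D-\sum_it_i$. It remains to show that $-\sum_it_i\le(1+2E)L/m^2$.

Expanding $\|c_ku_i-c_iu_k\|^2\ge0$ and using \eqref{eq:gram},
\begin{equation}\label{eq:tt}
c_k^2t_i+c_i^2t_k\ge-2c_ic_k\epsilon_{ik}.
\end{equation}
Let $T=\sum_i\max\{-t_i,0\}$. If $t_i,t_k<0$, then $c_i,c_k>0$, and \eqref{eq:tt} with the AM--GM inequality gives $\epsilon_{ik}\ge\sqrt{t_it_k}\ge t_it_k$. Summing over these pairs, $E\ge T^2-T$, which implies $T\le1+E$.

Finally, let $a=\sum_ic_i^2\ge m^2/L$. Summing \eqref{eq:tt} over unordered pairs gives $\sum_i(a-c_i^2)t_i\ge-E$. Hence
\[
a\sum_it_i\ \ge\ -E+\sum_ic_i^2t_i\ \ge\ -E-T\ \ge\ -(1+2E).
\]
Since $E\le D+2h$, the lemma follows. \qed

\section{Additions to Section~\ref{sec:random}}

\subsection{Proof of Lemma~\ref{lem:plane}}\label{app:plane}

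Let $\kappa=D+L(L-m)$, and note that $m\le L$. Let $d(v)$ be the weight at vertex $v$. For $i\in G$ and $v\notin G$, let $u_i(v)$ be the weight of the members containing both $i$ and $v$. Define
\[
T_1=\sum_{v\notin G}d(v)\big(1-d(v)\big),\qquad
T_2=\sum_{v\notin G}\sum_{i\in G}\Big(u_i(v)-\frac{d(v)}L\Big)^2,\qquad
T_3=\sum_{(f,g)}x_fx_g\big(|f\cap g|-1\big)^+,
\]
where the last sum is over ordered pairs of members with different vertices in $G$. Since $\sum_iu_i(v)=d(v)$ and $\sum_{v\notin G}d(v)=Lm$,
\[
\sum_{i\ne k}\langle u_i,u_k\rangle=(1-1/L)(Lm-T_1)-T_2 .
\]
Counting the same quantity by pairs of members,
\[
\sum_{i\ne k}\langle u_i,u_k\rangle=m^2-\sum_{i\in G}d(i)^2-D+T_3\ \ge\ m^2-m-D+T_3 .
\]
Comparing the two expressions gives
\begin{equation}\label{eq:stab}
(1-1/L)\,T_1+T_2+T_3\ \le\ D+m(L-m)\ \le\ \kappa .
\end{equation}

\paragraph{Reducing to $L$ vertices of $B$.}
By \eqref{eq:stab}, $\sum_{b\in B}\min\{d(b),1-d(b)\}\le2T_1\le4\kappa$. Let $B'=\{b\in B:d(b)>1/2\}$. Since $\sum_{b\in B}d(b)=m$, the integer $|B'|$ is within $4\kappa$ of $m$, and so $|B'|=L$.

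Delete the members that miss $B'$. Their weight is at most $4\kappa$, so the new value of $\kappa$ is
\[
\kappa'\le(4L+1)\kappa\le\frac1{16L^2}.
\]
Each $b\in B'$ keeps its weight $d(b)\ge3/4$. The remaining family satisfies \eqref{eq:stab} with $\kappa'$ in place of $\kappa$. It also does so with $B'$ in the role of $G$, since that inequality only used that each member meets the $L$-set $G$ exactly once.

\paragraph{Sampling a plane.}
For $(i,b)\in G\times B'$, let the \emph{cell} $(i,b)$ consist of the members containing both $i$ and $b$. The bound on $T_2$ shows that its weight is at least $3/(4L)-\sqrt{\kappa'}\ge1/(2L)$. Independently pick one member from each cell, with probability proportional to its weight.

Members of different cells have different vertices in $G$ or in $B'$. So the expected number of ordered pairs of distinct picked members that do not meet in exactly one vertex is at most
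\[
4L^2(\kappa'+\kappa'+\kappa')<1 .
\]
Here the three terms bound $D$ and the two versions of $T_3$. Thus some choice gives $L^2$ sets of size $L+1$, any two of which meet in exactly one vertex.

A vertex of $G$ lies in exactly $L$ of these sets. Any other vertex lies in at most one set through each $i\in G$, and hence in at most $L$ sets. Each set meets $L^2-1=(L+1)(L-1)$ others, so each of its $L+1$ vertices must lie in exactly $L$ sets. Regard the $L^2$ sets as points and the vertices they cover as lines. Every line then has $L$ points, and any two points lie on exactly one line. This is an affine plane of order $L$. \qed

\end{document}
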